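# The optimal rate and the exact regularity threshold in the thermodynamic limit of twisted bilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hott, Watson and Luskin proved that, for almost every twist angle, the energy density of a twisted bilayer converges at rate $N^{-1}$ when the Fourier coefficients of the site energy decay like $|n|^{-a}$ with $a>4.296\ldots$. We prove the optimal rate $N^{-2}$, uniformly in the layer shifts, and determine exactly which decay it requires. A nonincreasing bound $w(|n|)$ suffices for almost every angle if $\sum w(|n|)\log^2|n|$ converges, and for no angle if it diverges. In particular $a>2$ suffices. We also prove the rate $N^{-2}$ at explicit angles, including $1.1^\circ$ for graphene, and obtain rates for discontinuous displacements.

## 1. Introduction

### 1.1 Setting

We use the model of [HWL]. Fix $A\in GL_2(\mathbb R)$ and $q>0$, and let $O_\theta$ be rotation by $\theta$. The layers are $\mathcal R_j=A_j\mathbb Z^2$, with cells $\Gamma_j=A_j[0,1)^2$, where
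$$A_1=q^{-1/2}O_{-\theta/2}A,\qquad A_2=q^{1/2}O_{\theta/2}A .$$
We always assume $A_1\ne A_2$. The moiré lattice is $A_M\mathbb Z^2$, where $A_M=(A_1^{-1}-A_2^{-1})^{-1}$. A moiré-periodic function has the Fourier series $\sum_{n\in\mathbb Z^2}\hat\Phi(n)e^{iG_n\cdot x}$, with $G_n=2\pi A_M^{-T}n$. Function spaces refer to the moiré torus with normalized measure.

Fix $j\in\{1,2\}$ and put $j'=3-j$. Given moiré-periodic displacements $u_1,u_2$ and shifts $\gamma_1\in\Gamma_1$, $\gamma_2\in\Gamma_2$, the monolayer and interlayer energy densities of layer $j$, and their limits, have the form
$$e_N=\frac1{(2N+1)^2}\sum_{k\in\{-N,\dots,N\}^2}\Phi(\gamma_j+A_jk),\qquad e_\infty=\hat\Phi(0).$$
Here $\Phi$ is the corresponding moiré-periodic many-body site energy [HWL, §2]. For interlayer pair potentials $v_\alpha$ it is
$$\Phi(x)=\frac1{2|\Gamma_j|}\sum_{\alpha}\sum_{\ell\in\mathcal R_{j'}}v_\alpha\big(Dx+c-\ell+\tau_\alpha+u_j(x,\alpha_j)-u_{j'}(x-Dx-c+\ell,\alpha_{j'})\big).\tag{1}$$
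In (1), $D=I-A_{j'}A_j^{-1}$ and $c=A_{j'}A_j^{-1}\gamma_j-\gamma_{j'}$. The index $\alpha=(\alpha_1,\alpha_2)$ runs over the finitely many pairs of sublattices, with offsets $\tau_\alpha\in\mathbb R^2$. The displacements take values in $\mathbb R^3$.

Thus $e_N-e_\infty=E_N\Phi(\gamma_j)$, where
$$E_N\Phi(x)=\frac1{(2N+1)^2}\sum_{k\in\{-N,\dots,N\}^2}\Phi(x+A_jk)-\hat\Phi(0).$$

Let $Y=A_j^TA_{j'}^{-T}$. This is $q^{-1}A^TO_\theta A^{-T}$ for $j=1$ and $qA^TO_{-\theta}A^{-T}$ for $j=2$. With $\|y\|=\operatorname{dist}(y,\mathbb Z)$, write
$$Yn=(y_1(n),y_2(n)),\qquad \Pi(n)=\|y_1(n)\|\,\|y_2(n)\|.$$
Since $A_j^TG_n=\pm2\pi(n-Yn)$, for $n\neq0$ we have
$$\widehat{E_N\Phi}(n)=\frac{\mathcal D_N(y_1(n))\,\mathcal D_N(y_2(n))}{(2N+1)^2}\,\hat\Phi(n),\qquad \mathcal D_N(y)=\frac{\sin((2N+1)\pi y)}{\sin\pi y}.\tag{2}$$

### 1.2 Previous results

The main theorem of Hott, Watson and Luskin [HWL] assumes, up to the relabelling $q\leftrightarrow q^{-1}$, that
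$$\operatorname{dist}(Yn,\mathbb Z^2)\ge K|n|^{-2\sigma}\qquad(n\ne0),\tag{3}$$
with $\sigma>1433/1248$. They verify (3) for almost every $\theta$. At zero shifts they prove $|e_N-e_\infty|\lesssim N^{-1}$ if $|\hat\Phi(n)|\lesssim|n|^{-a}$ with $a>2\sigma+2$, so that $a>2681/624=4.296\ldots$. For pair potentials they require $u_1,u_2\in W^{6,\infty}$ and six derivatives of $v_\alpha$. For rough displacements they prove convergence without a rate. I know of no later improvement of their rate.

Rates for a single toral translation are due to Klein, Liu and Melo [KLM] and, in sharp form, to Tu, Zhang and Zhu [TZZ]. Applied row by row, the latter give $O(N^{-1})$ for $\Phi\in C^{2,\beta}$ at almost every angle, but a row-by-row bound cannot go below $N^{-1}$. The faster rates of Tong and Li [TL] concern weighted averages, which are a different quantity.

Sums of $1/\Pi(n)$ were studied by Lê and Vaaler [LV], who give lower bounds for every matrix and upper bounds for Lebesgue-almost every matrix. Our matrices form a curve, which is a null set. Sharp multiplicative convergence theorems on manifolds are known for matrices with one row [BKM] or one column [CSTY, BDY]. For manifolds of general matrices, [KMW, BeKM, ABRS] determine Diophantine exponents, which do not detect logarithmic factors. Our curve also fails the weak non-planarity condition of [BeKM], because $\det(O_\theta-S)=0$ for every reflection $S$.

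### 1.3 New results

Let $w:[1,\infty)\to(0,\infty)$ be nonincreasing. Let $\mathcal F_w$ be the space of real, continuous, moiré-periodic $\Phi$ with
$$[\Phi]_w=\sup_{n\ne0}\frac{|\hat\Phi(n)|}{w(|n|)}<\infty.$$
Consider the condition
$$\sum_{n\in\mathbb Z^2\setminus\{0\}}w(|n|)\log^2(2+|n|)<\infty.\tag{4}$$
It is equivalent to $\sum_{k\ge0}(k+1)^24^kw(2^k)<\infty$.

**Theorem A.** Let $A$ and $q$ be arbitrary.

(a) If (4) holds, then for almost every $\theta$ there is $C$ such that
$$\|E_N\Phi\|_\infty\le \frac{C\,[\Phi]_w}{(2N+1)^2}\qquad\text{for all }N\text{ and all }\Phi\in\mathcal F_w.$$
More precisely, the total excess energy of every lattice parallelogram with sides along the columns of $A_j$ is a sum of four bounded corner terms; see (12).

(b) If (4) fails, then for every $\theta$ there is $\Phi\in\mathcal F_w$ with $\sup_NN^2|E_N\Phi(0)|=\infty$.

(c) For every $\theta$ and every nonconstant continuous $\Phi$, we have $\limsup_NN^2\|E_N\Phi\|_\infty>0$.

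For example, the decay $|n|^{-2}\log^{-b}(2+|n|)$ suffices for almost every angle when $b>3$, and for no angle when $b\le3$.

To treat individual angles, we use the condition
$$\inf_{n\ne0}|n|^{2+\varepsilon}\,\Pi(n)>0\quad\text{for every }\varepsilon>0.\tag{M}$$

**Theorem B.** Condition (M) holds in each of the following cases.

(a) For almost every $\theta$.

(b) If $Y$ has algebraic entries, $\mathcal R_1\cap\mathcal R_2=\{0\}$, and $\Pi(n)\neq0$ for all $n\ne0$.

(c) For twisted bilayer graphene, whenever $\theta$ is a rational number of degrees and is not a multiple of $30^\circ$. Here $q=1$, and the second column of $A$ is the first rotated by $60^\circ$.

As in [HWL], write $v\in W^{k,\infty}_{2r}$ if the weak derivatives of $v$ of order at most $k$ are $O((1+|y|)^{-2r})$ on a slab $\mathbb R^2\times[-L_z,L_z]$ containing all the arguments in (1).

**Theorem C.** Assume (M).

(a) If $\Phi$ is continuous and $|\hat\Phi(n)|\lesssim|n|^{-a}$ with $a>2$, then $\|E_N\Phi\|_\infty\lesssim N^{-2}$.

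(b) Let $u_1,u_2\in H^{2+\beta}$ with $\beta>0$, and let $v_\alpha\in W^{3,\infty}_{2r}$ with $r>1$. Then the interlayer energy satisfies $|e_N-e_\infty|\lesssim N^{-2}$, uniformly in the shifts. The same holds for the monolayer energy of any finite-range $C^3$ many-body potential.

(c) For $0<\beta\le2$, $1\le p\le\infty$ and $\varepsilon>0$,
$$\|E_N\Phi\|_p\lesssim N^{-\beta+\varepsilon}\|\Phi\|_{B^\beta_{p,\infty}}.$$
No decay exponent larger than $\beta$ is possible, at any angle.

(d) If $u_1,u_2\in L^\infty\cap BV$ and $v_\alpha\in W^{1,\infty}_{2r}$ with $r>1$, then the interlayer error $e_N-e_\infty$ is $O(N^{-1+\varepsilon})$ in $L^1(\Gamma_1\times\Gamma_2)$.

Finally, under hypothesis (3) alone, one can save two derivatives but cannot improve the rate.

**Proposition D.** Assume (3) with $\sigma\ge1$. If $\Phi$ is continuous and $|\hat\Phi(n)|\lesssim|n|^{-a}$ with $a>2\sigma$, then $\|E_N\Phi\|_\infty\lesssim N^{-1}$. Graphene at $30^\circ$ satisfies (3), and there the rate $N^{-1}$ is attained by a trigonometric polynomial.

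The main work is the following statement, proved in Sections 2 and 3.

**Theorem E.** If (4) holds, then $\sum_{n\ne0}w(|n|)/\Pi(n)<\infty$ for almost every $\theta$.

Throughout, a *dyadic* number is an integer power of $2$.

## 2. A height estimate for lattices in $\mathbb R^4$

Write points of $\mathbb R^4$ as $X=(a,b)$ with $a,b\in\mathbb R^2$. For $h>0$ and $\tau\in\mathbb R$, put
$$g_{h,\tau}(a,b)=\big(h^{-1/2}(a+\tau b),\,h^{1/2}b\big).$$
These maps have determinant one and satisfy $g_{h',\tau'}g_{h,\tau}=g_{hh',\tau+h\tau'}$.

An *$i$-vector* of a lattice $\Delta$ is a nonzero product $X_1\wedge\dots\wedge X_i$ of lattice vectors. It is *primitive* if $X_1,\dots,X_i$ extend to a basis of $\Delta$. Every $i$-vector is an integer multiple of a primitive one. Let $d_i(\Delta)$ be the least norm of an $i$-vector, and define
$$\operatorname{ht}(\Delta)=\max\big(d_1^{-2},\,d_2^{-1},\,d_3^{-2}\big).$$
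Minkowski's theorem gives $d_i\gtrsim d_1^i$. It also gives $\operatorname{ht}(\Delta)\gtrsim1$ for unimodular $\Delta$.

**Lemma 1.** If $\Delta$ is unimodular and $T>0$, then
$$\#\{X\in\Delta\setminus\{0\}:|X|^2\le T\}\lesssim T\operatorname{ht}(\Delta)+T^2.$$

*Proof.* Suppose that exactly $i\ge1$ of the successive minima $\lambda_1,\dots,\lambda_4$ are at most $\sqrt T$. The standard bound for the count is $O(T^{i/2}/(\lambda_1\cdots\lambda_i))$, which is $O(T^{i/2}/d_i)$. For $i=1$, use $\sqrt T/d_1\le T/d_1^2$. For $i=3$, use $T^{3/2}/d_3\le T/d_3^2+T^2$. The cases $i=2,4$ are immediate. ∎

**Lemma 2.** Let $1/2<s<1$ and $0<\rho\le1$. If $\Lambda$ is unimodular and $d_1(\Lambda)\ge\rho$, then
$$\int_{-1}^1\operatorname{ht}(g_{h,\tau}\Lambda)^s\,d\tau\le C_s\,\rho^{-6}\qquad(0<h\le1).$$

The proof follows the method of integral inequalities of Eskin, Margulis and Mozes [EMM], with the device of Benoist and Quint [BQ] for handling invariant vectors. We give it in full because we need the exponent range and the dependence on $\rho$.

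*Proof.* **Step 1: contraction.** For $\omega=(a,b)\wedge(a',b')$, put
$$P_\omega(\tau)=\det(a+\tau b,\,a'+\tau b')=p_0+p_1\tau+p_2\tau^2,\qquad \omega^+=(p_0,\,p_1/\sqrt2,\,p_2).$$
Let $\omega^0$ be the symmetric part of the matrix $ab'^T-a'b^T$, with the Frobenius norm. Direct calculation gives
$$|\omega|^2=|\omega^+|^2+|\omega^0|^2,\qquad (g_{h,\tau}\omega)^0=\omega^0,\qquad P_{g_{h,\tau}\omega}(t)=h^{-1}P_\omega(\tau+ht).$$

Define $Q(\xi)=|\xi^+|$ in degree 2, and $Q(\xi)=|\xi|^2$ in degrees 1 and 3. For $0<h\le1$ and $|\tau|\le3$,
$$hQ(\xi)\lesssim Q(g_{h,\tau}\xi)\lesssim h^{-1}Q(\xi),\qquad Q(g_{h,\tau}\xi)\ge h^{-1}|P_\xi(\tau)|,\tag{5}$$
where $P_\xi$ is a polynomial of degree at most 2 whose coefficient vector has norm comparable to $Q(\xi)$. In degree 2 this follows from the formulas above. In degree 1, take $P_\xi(\tau)=|a+\tau b|^2$. Degree 3 reduces to degree 1, because the action on $\wedge^3\mathbb R^4$ is by $g_{h,\tau}^{-T}$, which is conjugate to $g_{h,\tau}$ by the isometry $(a,b)\mapsto(b,-a)$.

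A polynomial $P$ of degree at most 2 with coefficient norm $\asymp1$ satisfies $|\{\tau\in[0,1]:|P(\tau)|\le y\}|\lesssim\sqrt y$. Hence, when $Q(\xi)>0$,
$$\int_0^1\Big(\frac{Q(\xi)}{Q(g_{h,\tau}\xi)}\Big)^sd\tau\lesssim h^s\int_0^1\max\Big(\frac{|P_\xi(\tau)|}{Q(\xi)},\,h^2\Big)^{-s}d\tau\lesssim_s h^{1-s}.\tag{6}$$
Fix $h_0=h_0(s)\le1/2$ so that the left side of (6) is at most $1/4$ for $h=h_0$. By (5), there is $B=B(s)\ge1$ such that $g_{h,\tau}$ changes $Q$ by a factor between $B^{-1}$ and $B$ whenever $h_0\le h\le1$ and $|\tau|\le3$.

**Step 2: three vectors.** If $\xi=X\wedge X'$ and $\xi'=X\wedge X''$, then
$$|X|\,|X\wedge X'\wedge X''|\lesssim|\xi^+||\xi'|+|\xi||\xi'^+|.\tag{7}$$

To prove this, we may assume $|X|=1$ and $X',X''\perp X$. Write $X=(a,b)$, and choose $z\in\mathbb R^2$ such that $p(\tau)=\det(a+\tau b,z)$ is not identically zero. The vectors $Z=(z,0)$ and $Z=(0,z)$ give $P_{X\wedge Z}=p(\tau)$ and $\tau p(\tau)$. So the map $Z\mapsto(X\wedge Z)^+$ has rank at least 2 on the three-dimensional space $X^\perp$.

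By compactness of the unit sphere, its second singular value is bounded below uniformly in $X$. Hence there is a line $l\subset X^\perp$ with $\operatorname{dist}(Z,l)\lesssim|(X\wedge Z)^+|$ for all $Z\in X^\perp$. Now (7) follows from
$$|X'\wedge X''|\le\operatorname{dist}(X',l)\,|X''|+|X'|\operatorname{dist}(X'',l).$$

**Step 3: integral inequalities.** Put $\eta=\eta_0\rho^2$. Here $\eta_0\le1/2$ is small enough that $d_2(\Lambda)\ge2\eta$, and it will be fixed below in terms of $s$. Call all 1-vectors and 3-vectors *admissible*, and call a 2-vector admissible if $|\xi^0|<\eta$. The maps $g_{h,\tau}$ preserve admissibility.

On lattices $\Delta=g_{h,\tau}\Lambda$, define
$$f_i(\Delta)=\max\{1/Q(\xi):\xi\text{ an admissible }i\text{-vector of }\Delta\},$$
with $\max\emptyset=0$. Admissible 2-vectors of $\Lambda$ have $Q\ge\eta$, so each $f_i$ is finite. By discreteness, a nonzero maximum is attained at a primitive $\xi$. Moreover,
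$$f_1(\Lambda),f_3(\Lambda)\lesssim\rho^{-6},\qquad f_2(\Lambda)\le\eta^{-1},\qquad \operatorname{ht}\le\max(f_1,f_2,f_3,\eta^{-1}).\tag{8}$$

Let $\mathcal Af(\Delta)=\int_0^1f(g_{h_0,\tau}\Delta)\,d\tau$. Fix $\Delta$ and $i$ with $f_i(\Delta)>0$, and put $\zeta=B^2/f_i(\Delta)$.

Suppose first that, up to sign, only one primitive admissible $i$-vector has $Q\le\zeta$. Its image then realizes $f_i(g_{h_0,\tau}\Delta)$ for all $\tau\in[0,1]$, so $\mathcal Af_i^s(\Delta)\le\frac14f_i^s(\Delta)$.

Otherwise there are two nonproportional such vectors $\xi,\xi'$. We use $\mathcal Af_i^s\le B^sf_i^s$ and bound $f_i(\Delta)$. If $\zeta\ge\eta$, then $f_i\le B^2/\eta$. If $\zeta<\eta$, there are three cases.

- **$i=1$.** The 2-vector $\xi\wedge\xi'$ has norm at most $\zeta<\eta$. It is therefore admissible, and $f_1\le B^2f_2$.
- **$i=3$.** The corresponding primitive sublattices $L,L'$ satisfy the standard inequality [EMM]
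$$\operatorname{covol}(L\cap L')\operatorname{covol}(L+L')\le\operatorname{covol}(L)\operatorname{covol}(L')\le\zeta.$$
Since $\operatorname{covol}(L+L')\ge1$, there is a 2-vector of norm at most $\zeta$. Thus $f_3\le B^2f_2$.
- **$i=2$.** Here $|\xi|,|\xi'|<\sqrt2\,\eta$. The integer $|\xi\wedge\xi'|$ is less than 1, so it vanishes. We can therefore write $\xi=X\wedge X'$ and $\xi'=X\wedge X''$ with independent $X,X',X''\in\Delta$. By (7), $(f_1f_3)^{-1/2}\lesssim\zeta\eta$, so $f_2\lesssim B^2\eta\max(f_1,f_3)$.

Consequently, with $C_1=C_1(s)$ independent of $\eta$,
$$\mathcal Af_i^s\le\tfrac14f_i^s+C_1f_2^s+C_1\eta^{-s}\qquad(i=1,3),$$
$$\mathcal Af_2^s\le\tfrac14f_2^s+C_1\eta^s(f_1^s+f_3^s)+C_1\eta^{-s}.$$
Fix $\eta_0$ so that also $8C_1^2\eta_0^s\le1/4$. Then $F=f_1^s+f_3^s+8C_1f_2^s$ satisfies
$$\mathcal AF\le\tfrac12F+C_2\eta^{-s}.$$

**Step 4: iteration.** For every integer $k\ge0$ we get $\mathcal A^kF\le F+2C_2\eta^{-s}$. By (8), $\mathcal A^kF(g_{1,t}\Lambda)\lesssim_s\rho^{-6}$ for $|t|\le3$.

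By the composition law, $\mathcal A^kF(g_{1,t}\Lambda)$ is the average of $F(g_{h_0^k,\,t+t'}\Lambda)$, where
$$t'=\tau_1+h_0\tau_2+\dots+h_0^{k-1}\tau_k\in[0,2]$$
and the $\tau_i$ range over $[0,1]$. Integrating over $t\in[-3,1]$ gives
$$\int_{-1}^1F(g_{h_0^k,\tau}\Lambda)\,d\tau\lesssim_s\rho^{-6}.$$
With (8), this proves the lemma for $h=h_0^k$. Any other $h\le1$ differs from such a value by a bounded factor, which changes the height by a bounded factor. ∎

## 3. Proof of Theorem E

It suffices to treat $j=1$; for $j=2$, replace $(q,\theta)$ by $(q^{-1},-\theta)$. Implied constants may depend on $A$ and $q$. We fix $s=4/5$.

For dyadic $R\ge1$ and dyadic $\delta_1,\delta_2\le1/2$, put
$$\mathcal N(\theta)=\#\{n:R\le|n|<2R,\ \|y_1(n)\|\le\delta_1,\ \|y_2(n)\|\le\delta_2\},$$
$$V=R^2\delta_1\delta_2,\qquad \phi_0=\max\Big(\frac{\delta_{\min}}{\delta_{\max}},\,\frac{\delta_{\max}}R\Big).$$

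**Proposition 3.** There are measurable sets $\Theta_L\subset[0,2\pi]$, $L\in\mathbb N$, whose union has full measure, such that for all $R,\delta_1,\delta_2$ as above and all $\kappa>0$,
$$\int_{\Theta_L}\min(1,\kappa\mathcal N)\,d\theta\lesssim_L\kappa V+(\kappa^2V)^{2/5}\phi_0^{1/8}.$$

*Proof.* We treat $\delta_1\le\delta_2$. The other case follows by swapping the columns of $A$, and we intersect the two resulting increasing families of sets.

Rotating and dilating $A$ does not change $Y$. So we identify $\mathbb R^2$ with $\mathbb C$ and assume that the first column of $A$ is $1$. For $n,m\in\mathbb Z^2$, put $\nu=q^{-1}A^{-T}n$ and $\mu=A^{-T}m$. Then
$$Yn-m=A^T(e^{i\theta}\nu-\mu),\qquad y_1-m_1=\operatorname{Re}(e^{i\theta}\nu-\mu),\qquad \partial_\theta y_1=-\operatorname{Im}(e^{i\theta}\nu).$$

**Step 1: the sets $\Theta_L$.** For dyadic $\phi\le1$ and an angle $\theta_0$, put $\nu_0=e^{i\theta_0}\nu$. Define $X_{n,m}=(a,b)$ by
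$$a=\big(\phi^{-1}\operatorname{Re}(\nu_0-\mu),\ \operatorname{Im}(\nu_0-\mu)\big),\qquad b=\big(-\operatorname{Im}(\nu_0+\mu),\ \phi\operatorname{Re}(\nu_0+\mu)\big).$$
The map $(n,m)\mapsto X_{n,m}$ is injective. Its image is a lattice $\Lambda_{\phi,\theta_0}$ whose covolume depends only on $A$ and $q$. Lemmas 1 and 2 therefore apply after a fixed dilation.

Put $\epsilon=1/48$ and
$$\Theta_L=\{\theta\in[0,2\pi]:d_1(\Lambda_{\phi,\theta})\ge\phi^\epsilon/L\ \text{ for all dyadic }\phi\le1\}.$$

The first row of $Y$ traces an ellipse, and its first two $\theta$-derivatives are everywhere independent. For such a curve, Theorem 1.4 of Bernik, Kleinbock and Margulis [BKM] (with $d=1$ and $n=l=2$), together with compactness, gives the following. If $0<\delta\le1$, $K>0$, $T\ge1$ and $\delta KT\le1$, then
$$\big|\{\theta\in[0,2\pi]:\exists\, n\ne0,\ \|y_1(n)\|<\delta,\ |\partial_\theta y_1(n)|<K,\ |n|_\infty<T\}\big|\lesssim\max\big(\delta,(\delta KT)^{1/3}\big)^{1/3}.$$

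Suppose that $\phi$ is small and $\Lambda_{\phi,\theta}$ contains a nonzero $X_{n,m}$ of norm less than $\phi^\epsilon$. Then $n\neq0$, because $|X_{0,m}|\ge|\mu|\gtrsim1$ for $m\neq0$. Also
$$\|y_1(n)\|<\phi^{1+\epsilon},\qquad|\partial_\theta y_1(n)|<\phi^\epsilon,\qquad|n|\lesssim\phi^{\epsilon-1}.$$
Such $\theta$ form a set of measure $O(\phi^{\epsilon/3})$. By the Borel–Cantelli lemma, $\bigcup_L\Theta_L$ has full measure.

**Step 2: splitting by the derivative.** Choose $C_0$ with $|\nu|\le C_0R$ whenever $|n|<2R$. Write $\mathcal N=\sum_\phi\mathcal N_\phi$, summed over dyadic $\phi\in[\phi_0,1]$. Here $\mathcal N_\phi$ counts those $n$ for which
$$|\partial_\theta y_1|\le C_0\phi R,\qquad\text{and, if }\phi>\phi_0,\quad|\partial_\theta y_1|>C_0\phi R/2.$$
Since $\phi\ge\phi_0$, we have
$$\delta_1\le\phi\delta_2,\qquad\delta_2\le\phi R.\tag{9}$$

Fix $\phi$, and cover $\Theta_L$ by $O(1/\phi)$ intervals $[\theta_0-\phi,\theta_0+\phi]$ with $\theta_0\in\Theta_L$. Each is contained in the range of
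$$\theta(\tau)=\theta_0+2\arctan(\phi\tau),\qquad|\tau|\le1,$$
and $\theta'(\tau)\asymp\phi$. Fix $\theta_0$ and put $\Lambda=\Lambda_{\phi,\theta_0}$.

Suppose that $n$ is counted by $\mathcal N_\phi(\theta(\tau))$. Let $m$ be a nearest integer vector to $Yn$, and let $z=e^{i\theta(\tau)}\nu-\mu$. Then $|\operatorname{Re}z|\le\delta_1$ and $|z|\lesssim\delta_2$. Since $e^{i(\theta-\theta_0)}=(1+i\phi\tau)/(1-i\phi\tau)$, the vector $X_{n,m}=(a,b)$ satisfies
$$(1-i\phi\tau)z=(\nu_0-\mu)+i\phi\tau(\nu_0+\mu)=\phi\,(a+\tau b)_1+i\,(a+\tau b)_2.$$
By (9), it follows that $|a+\tau b|\lesssim\delta_2$.

The bound on $\partial_\theta y_1$, together with $|\theta-\theta_0|\le2\phi$ and $|z|\lesssim\phi R$, gives $|\operatorname{Im}\nu_0|+|\operatorname{Im}\mu|\lesssim\phi R$. As $|\nu_0+\mu|\lesssim R$, we get $|b|\lesssim\phi R$.

Put
$$h=\frac{\delta_2}{\phi R}\le1,\qquad T=\phi R\delta_2.$$
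The two bounds just proved imply
$$|g_{h,\tau'}X_{n,m}|^2\lesssim T\qquad\text{whenever }|\tau'-\tau|\le h.\tag{10}$$

**Step 3: averaging over short intervals.** Partition $[-1,1]$ into intervals $J$ of length $h$, and put $H_J=\inf_{\tau\in J}\operatorname{ht}(g_{h,\tau}\Lambda)$. By (10) and Lemma 1, at most $O(T^2+TH_J)$ pairs $(n,m)$ are counted somewhere in $J$. The interval $\theta(J)$ has length $\asymp\delta_2/R$. We claim that
$$\frac1{|J|}\int_J\mathcal N_\phi(\theta(\tau))\,d\tau\lesssim\phi V+(V\phi_0)^{1/2}H_J.\tag{11}$$

Recall that $y_1=|\nu|\cos(\theta+\arg\nu)$, with $|\nu|\asymp R$. If $\phi>\phi_0$, the lower bound on the derivative shows that a given pair is counted on a set of angles of measure $O(\delta_1/(\phi R))$. This is a proportion $O(\delta_1/(\phi\delta_2))$ of $J$. The same bound on the proportion is trivial if $\phi=\phi_0=\delta_1/\delta_2$. In both cases, the left side of (11) is
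$$\lesssim\frac{\delta_1}{\phi\delta_2}(T^2+TH_J)=\phi V+R\delta_1H_J,$$
and $R\delta_1=(V\delta_1/\delta_2)^{1/2}\le(V\phi_0)^{1/2}$.

In the remaining case, $\phi=\phi_0=\delta_2/R$, so $T=\delta_2^2\le1$ and there are $O(\delta_2^2H_J)$ pairs. For each pair, the inequality $|y_1-m_1|\le\delta_1$ holds on a set of angles of measure $O(\sqrt{\delta_1/R})$. This is a proportion $O(\sqrt{R\delta_1}/\delta_2)$ of $J$. The left side of (11) is therefore $\lesssim\delta_2\sqrt{R\delta_1}\,H_J=(V\phi_0)^{1/2}H_J$. This proves (11).

**Step 4: summation.** Since $\min(1,x+y)\le x+y^s$ for $x,y\geq0$, (11) gives
$$\frac1{|J|}\int_J\min(1,\kappa\mathcal N_\phi)\,d\tau\lesssim\kappa\phi V+(\kappa^2V\phi_0)^{2/5}H_J^s.$$
Because $\theta_0\in\Theta_L$, Lemma 2 gives $\sum_J|J|H_J^s\lesssim_L\phi^{-6\epsilon}=\phi^{-1/8}$. The Jacobian $\asymp\phi$ cancels the number $O(1/\phi)$ of centres $\theta_0$. Hence
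$$\int_{\Theta_L}\min(1,\kappa\mathcal N_\phi)\,d\theta\lesssim_L\kappa\phi V+(\kappa^2V\phi_0)^{2/5}\phi^{-1/8}.$$
Sum over dyadic $\phi\in[\phi_0,1]$, using the subadditivity of $\min(1,\cdot)$ and $2/5-1/8>1/8$. ∎

**Proof of Theorem E.** Discard the countably many $\theta$ at which $\Pi(n)=0$ for some $n\neq0$. For $R=2^k$, put
$$W_k=4^kw(2^k)+2^{-k},\qquad Z_k=\frac{W_k}{R^2}\sum_{R\le|n|<2R}\frac1{\Pi(n)}.$$
It suffices to show that $\sum_kZ_k<\infty$ almost everywhere.

Sorting $n$ by the dyadic sizes of $\|y_1\|$ and $\|y_2\|$ gives $Z_k\le\sum_{\delta_1,\delta_2}(4W_k/V)\,\mathcal N$. Since $\mathcal N$ is an integer,
$$\min(1,Z_k)\le\sum_{\delta_1,\delta_2}\min(1,\kappa\mathcal N),\qquad\kappa=\min(1,4W_k/V).$$

There are fewer than $l$ pairs with $\delta_1\delta_2=2^{-l}$. Over these pairs, $\sum\phi_0^{1/8}=O(1)$, because $\phi_0^{1/8}\le(\delta_{\min}/\delta_{\max})^{1/8}+\delta_{\max}^{1/8}$. With $V_l=R^22^{-l}$, Proposition 3 therefore gives
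$$\int_{\Theta_L}\min(1,Z_k)\,d\theta\lesssim_L\sum_{l\ge2}l\min(V_l,W_k)+\sum_{l\ge2}\min\Big(V_l,\frac{W_k^2}{V_l}\Big)^{2/5}\lesssim W_k\log^2\Big(2+\frac{R^2}{W_k}\Big)+W_k^{2/5}.$$

The logarithm is $O(k+1)$ because $W_k\ge2^{-k}$. Comparing $W_k$ with $(k+1)^{-10/3}$ shows that
$$W_k^{2/5}\le(k+1)^2W_k+(k+1)^{-4/3}.$$
By (4), the integrals are summable in $k$. Thus $\sum_k\min(1,Z_k)<\infty$, and hence $\sum_kZ_k<\infty$, almost everywhere on each $\Theta_L$. ∎

## 4. Proof of Theorem A

**(a)** Suppose that $S=\sum_{n\neq0}w(|n|)/\Pi(n)$ is finite. By Theorem E, this holds for almost every $\theta$. Let $p_1,p_2$ be the columns of $A_j$, and define
$$\chi(x)=\sum_{n\ne0}\frac{\hat\Phi(n)\,e^{iG_n\cdot x}}{(e^{iG_n\cdot p_1}-1)(e^{iG_n\cdot p_2}-1)}.$$
Since $|e^{iG_n\cdot p_l}-1|\ge4\|y_l(n)\|$, the series converges absolutely, and $\|\chi\|_\infty\le S[\Phi]_w/16$. Comparing Fourier coefficients gives
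$$\Phi(x)-\hat\Phi(0)=\chi(x+p_1+p_2)-\chi(x+p_1)-\chi(x+p_2)+\chi(x).$$
Summing over a parallelogram, we obtain
$$\sum_{\substack{0\le k_1<N_1\\0\le k_2<N_2}}\big(\Phi(x+A_jk)-\hat\Phi(0)\big)=\chi(x+N_1p_1+N_2p_2)-\chi(x+N_1p_1)-\chi(x+N_2p_2)+\chi(x).\tag{12}$$
This proves (a) with $C=S/4$.

**(c)** Choose $n\ne0$ with $\hat\Phi(n)\ne0$, and choose $N\to\infty$ along which $\|Ny_1(n)\|$ and $\|Ny_2(n)\|$ tend to 0. Along this sequence, $\mathcal D_N(y_l(n))$ tends to 1 if $y_l(n)\notin\mathbb Z$, and equals $2N+1$ otherwise. Now use (2) and $\|E_N\Phi\|_\infty\ge|\widehat{E_N\Phi}(n)|$.

The same argument shows that
$$n\neq0,\ \ \Pi(n)=0,\ \ \Phi(x)=\cos(G_n\cdot x)\quad\Longrightarrow\quad\limsup_NN|E_N\Phi(0)|>0.\tag{13}$$

**(b)** By (13), we may assume that $\Pi(n)\ne0$ for all $n\ne0$. Replace $w(r)$ by $\min(w(r),\,r^{-2}\log^{-2}(2+r))$. The dyadic form of (4) shows that (4) still fails, and now $\sum_{n\neq0} w(|n|)<\infty$.

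We first recall the lower bound of [LV], with a short proof:
$$\Sigma(R):=\sum_{0<|n|\le R}\frac1{\Pi(n)}\gtrsim R^2\log^2(2+R)\qquad(R\ge1).\tag{14}$$
We may assume $R\ge16$. Take dyadic $\delta_1,\delta_2\in[R^{-1/2},1/2]$ and divide $\mathbb R^2/\mathbb Z^2$ into $\delta_1\times\delta_2$ cells. Some cell contains $Yn$ for at least $R^2\delta_1\delta_2/4$ integer vectors $n\in[0,R/2]^2$. Taking differences gives at least $R^2\delta_1\delta_2/8$ vectors with $0<|n|\le R$ and $\|y_l(n)\|\le\delta_l$ for $l=1,2$. Divide by $\delta_1\delta_2$ and sum over $\delta_1,\delta_2$. Since the dyadic sum $\sum_{\delta\ge\|y\|}\delta^{-1}$ is at most $2/\|y\|$, we obtain (14).

The superlevel sets of $n\mapsto w(|n|)$ are punctured balls. Integrating (14) over the levels gives
$$\sum_{n\ne0}\frac{w(|n|)}{\Pi(n)}\gtrsim\sum_{n\ne0}w(|n|)\log^2(2+|n|)=\infty.\tag{15}$$

The even, mean-zero elements of $\mathcal F_w$ form a Banach space with norm $[\cdot]_w$. By (2), the functional $\Phi\mapsto(2N+1)^2E_N\Phi(0)$ on this space has norm
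$$M_N=\sum_{n\ne0}w(|n|)\,|\mathcal D_N(y_1)\mathcal D_N(y_2)|\ge\sum_{n\ne0}\frac{w(|n|)}{\pi^2\Pi(n)}\prod_{l=1}^2\sin^2((2N+1)\pi y_l).$$

Let $\mathsf m(y)$ be the Cesàro mean in $N$ of $\cos(2\pi(2N+1)y)$. It equals $1$ on $\mathbb Z$, $-1$ on $\frac12+\mathbb Z$, and $0$ elsewhere. The product above has mean
$$\tfrac14\Big(1-\mathsf m(y_1)-\mathsf m(y_2)+\tfrac12\mathsf m(y_1+y_2)+\tfrac12\mathsf m(y_1-y_2)\Big)\ge\tfrac18.$$
Indeed, $y_1,y_2\notin\mathbb Z$, so $\mathsf m(y_l)\le0$, and $y_1+y_2$ and $y_1-y_2$ cannot both lie in $\frac12+\mathbb Z$.

Fatou's lemma and (15) give $\sup_NM_N=\infty$. The uniform boundedness principle supplies the required $\Phi$. ∎

*Remark.* This $\Phi$ is an actual interlayer site energy. In (1), take one sublattice per layer and zero displacements, shifts and offsets. Then take $v(y)=2|\Gamma_j|\,\psi(y)\,\Phi(D^{-1}y)$, where $\psi\in C_c^\infty(\mathbb R^2)$ is even and its $\mathcal R_{j'}$-translates sum to 1.

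## 5. Proof of Theorem B

**(a)** Apply Theorem E to $w(r)=r^{-2-1/k}$ for each $k\in\mathbb N$.

**(b)** We use Schmidt's subspace theorem [S]. It states that if $L_1,\dots,L_d$ are independent linear forms in $d$ variables with algebraic coefficients and $\varepsilon>0$, then the nonzero integer solutions of $|L_1(X)\cdots L_d(X)|<|X|^{-\varepsilon}$ lie in finitely many proper rational subspaces.

For $X=(n,m)\in\mathbb Z^4$, let $L_i(X)=y_i(n)-m_i$ for $i=1,2$. Suppose that (M) fails. Since $\Pi(n)\neq0$ for $n\neq0$, there are $\varepsilon>0$ and an infinite set $\mathcal X$ of integer points with $n\ne0$ and
$$0<|L_1(X)L_2(X)|<|X|^{-2-\varepsilon}.\tag{16}$$

Let $W$ be a rational subspace of least dimension $d$ that contains infinitely many points of $\mathcal X$. Apply the subspace theorem in a basis of $W\cap\mathbb Z^4$. By minimality of $W$, the product of any $d$ independent algebraic forms on $W$ has absolute value $\gtrsim|X|^{-\varepsilon/3}$ at all but finitely many points of $\mathcal X\cap W$.

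If $L_1,L_2$ are independent on $W$, complete them to a basis by $d-2\le2$ coordinate forms. This gives $|L_1L_2|\gtrsim|X|^{-2-\varepsilon/3}$, contradicting (16).

If $d\le2$, complete each nonzero form $L_i|_W$ separately by at most one coordinate form. This gives $|L_i|\gtrsim|X|^{-1-\varepsilon/3}$ for $i=1,2$, again contradicting (16).

In the only remaining case, $d=3$ and $L_1,L_2$ are dependent on $W$. Then $W$ is the kernel of $k\cdot(Yn-m)$ for some real $k\ne0$. Since $W$ is rational, we can scale so that both $k$ and $Y^Tk=A_{j'}^{-1}A_jk$ are integer vectors. Thus $0\ne A_jk\in\mathcal R_1\cap\mathcal R_2$, a contradiction.

**(c)** For graphene, direct calculation gives
$$Y=\cos\theta\,I\pm\frac{\sin\theta}{\sqrt3}\begin{pmatrix}1&-2\\2&-1\end{pmatrix},\tag{17}$$
with the plus sign for $j=1$. The entries are algebraic because $z=e^{i\theta}$ is a root of unity.

Suppose that $1$, $\cos\theta$ and $\sin\theta/\sqrt3$ are independent over $\mathbb Q$. Then (17) shows that $y_l(n)\in\mathbb Z$ forces $n=0$, and that $Y^Tk\in\mathbb Z^2$ forces $k=0$. So (b) applies.

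A nontrivial rational relation among these three numbers makes $z$ a root of a quadratic polynomial over $\mathbb Q(\sqrt{-3})$. Let $M$ be the least common multiple of 6 and the order of $z$. Then the $M$-th cyclotomic field $\mathbb Q(z,\sqrt{-3})$ has degree at most 4. Hence $M\in\{6,12\}$, and $\theta$ is a multiple of $30^\circ$. ∎

## 6. Proofs of Theorem C and Proposition D

**Proof of Theorem C(a).** We use the classical gap principle. Let $\psi=\min_{0<|n|\le2R}\Pi(n)$. An axis-parallel rectangle of area less than $\psi$ contains at most one of the points $Yn\bmod\mathbb Z^2$ with $|n|\le R$.

Cut $[-\delta_1,\delta_1]\times[-\delta_2,\delta_2]$ into $\lfloor4\delta_1\delta_2/\psi\rfloor+1$ equal strips. One strip contains the point with $n=0$. So at most $4\delta_1\delta_2/\psi$ vectors with $0<|n|\le R$ satisfy $\|y_l(n)\|\le\delta_l$ for $l=1,2$. Summing over dyadic $\delta_1,\delta_2\in[\psi,1/2]$ and using (M), we get
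$$\Sigma(R)\lesssim\psi^{-1}\log^2(1/\psi)\lesssim_\varepsilon R^{2+\varepsilon}.\tag{18}$$
Thus $\sum_{n\neq0}|n|^{-a}/\Pi(n)<\infty$ for $a>2$, and the proof of Theorem A(a) applies.

**(b)** We may assume $\beta<1$. Write a summand of (1) as $v\circ U_\ell$. On a fixed ball containing a neighbourhood of the moiré cell, $U_\ell+\ell$ is bounded in $H^{2+\beta}$, and hence in $C^{1,\beta}$, uniformly in $\ell$ and the shifts. We have
$$\nabla^2(v\circ U_\ell)=v''(U_\ell)[\nabla U_\ell,\nabla U_\ell]+v'(U_\ell)\nabla^2U_\ell.$$

The first term and the factor $v'(U_\ell)$ have $C^{0,\beta}$ norms $O((1+|\ell|)^{-2r})$. The factor $\nabla^2U_\ell$ is bounded in $H^\beta$, so its $L^2$ modulus of continuity is $O(|z|^\beta)$. Since $r>1$, we can sum over $\ell$ to obtain
$$\|\nabla^2\Phi(\cdot+z)-\nabla^2\Phi\|_1\lesssim|z|^\beta.$$
Taking the $n$-th Fourier coefficient with $z=\pi G_n/|G_n|^2$ gives $|\hat\Phi(n)|\lesssim|n|^{-2-\beta}$, uniformly in the shifts. Now apply (a).

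A finite-range monolayer site energy is a $C^3$ function of finitely many differences $u_j(x+\ell,\alpha')-u_j(x,\alpha)$. The same argument applies to it, with no infinite sum.

**(c)** As in [TZZ], use the Littlewood–Paley decomposition $\Phi=\sum_R\Phi_R$ over dyadic $R\geq1$. The piece $\Phi_R$ has frequencies $|n|\le2R$ and satisfies $\|\Phi_R\|_p\lesssim R^{-\beta}\|\Phi\|_{B^\beta_{p,\infty}}$. By (2), (18), $|\mathcal D_N(y)|\le1/(2\|y\|)$ and $|\hat\Phi_R(n)|\le\|\Phi_R\|_p$,
$$\|E_N\Phi_R\|_p\lesssim\min(1,\,N^{-2}R^{2+\varepsilon})\,\|\Phi_R\|_p.$$
Summing separately over $R\le N$ and $R>N$ proves the estimate.

For sharpness, Dirichlet's theorem gives $0<|n|\lesssim N$ with $\|y_l(n)\|\le1/(20N)$ for $l=1,2$. The multiplier in (2) is then at least $\cos(\pi/5)$. Testing on $\cos(G_n\cdot x)$ shows that $E_N:B^\beta_{p,\infty}\to L^p$ has norm $\gtrsim N^{-\beta}$.

**(d)** The local $L^1$ modulus of continuity of $U_\ell$ is $O(|z|)$, uniformly in $\ell$ and $c$. On the range of $U_\ell$, the function $v$ has supremum and Lipschitz constant $O((1+|\ell|)^{-2r})$. Hence $\|\Phi(\cdot+z)-\Phi\|_1\lesssim|z|$, and $\Phi$ is bounded in $B^1_{1,\infty}$ uniformly in the shifts.

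The function $\Phi$ depends on the shifts only through $c$. The change of variables $(\gamma_j,\gamma_{j'})\mapsto(\gamma_j,c)$ preserves measure and has bounded image. Apply (c) with $p=\beta=1$ for each fixed $c$, and integrate over $c$. ∎

**Proof of Proposition D.** Put $d(n)=\operatorname{dist}(Yn,\mathbb Z^2)$. By (3), the vectors with $d(n)\le\delta$, which include $0$, are separated by at least $(K/2\delta)^{1/(2\sigma)}$. So $O(R^2\delta^{1/\sigma})$ of them satisfy $0<|n|\le R$. Summing over dyadic $\delta\in[KR^{-2\sigma},1]$ gives
$$\sum_{0<|n|\le R}\frac1{d(n)}\lesssim R^{2\sigma}\log(2R).$$
The multiplier in (2) is $O(1/(Nd(n)))$, which proves the first claim.

At $30^\circ$ with $j=1$, formula (17) gives
$$Y=\frac1{\sqrt3}\begin{pmatrix}2&-1\\1&1\end{pmatrix}.$$
Since $1/\sqrt3$ is badly approximable, $d(n)\gtrsim1/|n|$. So (3) holds for every $\sigma\ge1/2$. But $y_1(n)=0$ for $n=(1,2)$, and (13) applies. The case $j=2$ is the same, with $n=(1,-1)$. ∎
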